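\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

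\begin{document}
\sloppy
\title{Finite-dimensional models of $Q$-manifolds and the AKSZ construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Graded manifolds, homological vector fields, AKSZ sigma models, gauge fixing}
\subjclass{58A50, 58D27, 58B15, 53D20}

\begin{abstract}
We characterize the infinite-dimensional $Q$-manifolds that are globally equivalent to finite-dimensional ones. As a consequence, every AKSZ theory on a compact manifold, with an arbitrary $\bN Q$-manifold as target, has a single finite-dimensional model that accounts for all of its classical solutions, and its reduced phase spaces are reductions of finite-dimensional symplectic manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\bN$-manifold $\cM$ with a homological vector field $Q$ (an \emph{$\bN Q$-manifold}, or Lie $n$-algebroid) defines a gauge theory on any manifold $\Sigma$. Its solutions are the $Q$-morphisms $T[1]\Sigma\to\cM$, and gauge equivalence is homotopy \cite{sev,bks}. Examples include flat connections and the classical solutions of the Poisson and Courant sigma models. The AKSZ construction \cite{aksz,roy:aksz} collects the equations and their symmetries in the $Q$-manifold $\Map(T[1]\Sigma,\cM)$. This object is infinite dimensional, so it lies outside the graded geometry developed e.g.\ in \cite{bcm}. But the theory has no local degrees of freedom, and one expects it to be finite dimensional up to equivalence when $\Sigma$ is compact.

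We show that this is the case globally, with no assumption on the target. There are two parts to the argument: a general criterion for a $Q$-manifold modelled on Hilbert spaces to have a finite-dimensional model, and its application to mapping spaces.

For the first part, let $\cG$ be such a $Q$-manifold, with coordinates in finitely many degrees of either sign. At each zero $z$ of $Q$ there is a tangent complex, and we call $\cG$ \emph{Fredholm} if its homology $H(z)$ is always finite dimensional. The zeros are then partitioned into leaves, the homotopy classes, and the space of leaves $|\cG|$ is the moduli space of the theory. We call a $Q$-morphism
\begin{equation}\label{eq:model}
\cK\to\cG
\end{equation}
a \emph{$k$-equivalence} if it is a quasi-isomorphism on all tangent complexes, a bijection on leaves, and a $k$-connected map on each leaf. It then identifies the moduli spaces, together with their local models. Our main result, Theorem~\ref{thm:main}, states that \emph{a Fredholm $Q$-manifold admits a $k$-equivalence \eqref{eq:model} with $\cK$ finite dimensional if and only if $\dim H(z)$ is bounded}. This holds for each $k\geq1$, and fails for $k=\infty$.

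Near a single zero, a model is provided by Kuranishi's method \cite{kur}. The global problem is of a different nature. Global gauge slices need not exist, even for connections \cite{sin}. Moreover, the gauge symmetries need not come from a group, the set of zeros is singular, and the moduli space is in general neither compact nor Hausdorff. We therefore use all gauge conditions of a certain affine type at once. Those that are satisfied by a given zero, and are transverse to its leaf, form a highly connected space. The key step is that the Hilbert space of all conditions can be traded for an open subset of $\bR^{2k+4}$, in a way that works for all leaves simultaneously, see Prop.~\ref{prop:dense}.

For the second part, we check in Section~\ref{sec:aksz} that $\Map(T[1]\Sigma,\cM)$ satisfies the criterion for every $\bN Q$-manifold $\cM$ and every compact $\Sigma$. We obtain a model whose dimension has a bound independent of $Q$ (Theorem~\ref{thm:aksz}). If $\cM$ is symplectic of degree $n$ and $\Sigma$ is closed and oriented of dimension $d$, the model is shifted symplectic, and it can be made strictly symplectic when $n-d$ is even. In particular, for any Courant algebroid and any closed oriented surface, the entire moduli space is a reduction of a finite-dimensional symplectic manifold (Corollary~\ref{cor:bfv}). Throughout, fields on $\Sigma$ have a fixed, arbitrarily high, Sobolev regularity, and the models depend on choices.

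\begin{remark}
Bonechi, Mn\"ev and Zabzine \cite{bmz} attach to an AKSZ theory a finite-dimensional theory of zero modes, built from constant configurations. \v{S}evera and \v{S}ira\v{n} \cite{ss} obtain finite-dimensional spaces of small solutions on simplices by a gauge fixing that is local in the target. Moduli spaces of AKSZ theories are studied under regularity assumptions in \cite{cmr}, and the algebraic counterpart of the construction is in \cite{ptvv}. For elliptic equations, Steffens \cite{ste} and Pardon \cite{par} represent the space of solutions by a derived manifold, glued from local charts. Boundedness of tangent spaces is Joyce's condition for a d-manifold to be the zero locus of one section \cite{joy}; the new difficulty here is the presence of infinite-dimensional leaves. Our models play the role of the global Kuranishi charts of \cite{ams}, which concern compact moduli spaces of holomorphic curves and use a compact group in place of a homological vector field. \hfill $\diamond$
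\end{remark}

\section{Fredholm $Q$-manifolds and their leaves}\label{sec:fred}

In this section we fix the setting and collect the local theory.

\subsection{Hilbert $Q$-manifolds}

Hilbert spaces are real and separable, possibly finite dimensional, and $\ell^2$ is the infinite-dimensional one. Fix integers $d\geq0$ and $n\geq1$. A \emph{domain} consists of a graded Hilbert space $\mathbf{V}=\oplus_{j=-d}^nV_j$ and an open set $U\subseteq V_0$; the space $V_j$ carries the coordinates of degree $j$. A \emph{function of degree $l$} on it, with values in a Hilbert space $W$, is a formal sum $\sum_{r\geq0}f_r$. Here $f_r$ is a smooth map from $U$ to the bounded, graded symmetric $r$-linear maps $(\oplus_{j\neq0}V_j)^r\to W$ that vanish unless the degrees of the arguments add up to $l$. A morphism to a domain $(\mathbf{V}',U')$ is given by $V'_j$-valued functions of degree $j$ whose constant term maps $U$ to $U'$. Morphisms are composed by Taylor expansion.

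Gluing domains gives a \emph{graded Hilbert manifold} $\cG$, whose body $G$ we assume to be separable and metrizable. We call $\cG$ \emph{finite dimensional} if the dimensions of its local models are bounded. For $d=0$ and constant finite dimension, these are the $\bN$-manifolds of degree $n$ of \cite{bcm}. The linear parts of the coordinate changes define Hilbert bundles $E_j\to G$, with $E_0=TG$. A morphism is a \emph{submersion} if its linear part is onto in every degree.

The implicit function theorem and the existence of flows for degree $0$ vector fields carry over: one applies them on the body, and finds the higher coefficients successively from linear equations. Partitions of unity exist as well. We will use two global facts. Every bundle with fibre $\ell^2$ over a metrizable space is trivial, by Kuiper's theorem \cite{kui}. Every separable metrizable manifold modelled on $\ell^2$ is diffeomorphic to an open subset of $\ell^2$ \cite{ee}.

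A \emph{$Q$-manifold} is a graded Hilbert manifold with a degree $1$ vector field $Q$ such that $Q^2=0$. The constant term of $Q$ is a section $\kappa$ of $E_{-1}$, and the points of the closed set $Z=\kappa^{-1}(0)\subseteq G$ are the \emph{zeros} of $\cG$. The linear part of $Q$ at a zero $z$ defines the \emph{tangent complex}
$$
T_z\cG:\qquad E_n|_z\xrightarrow{D}E_{n-1}|_z\xrightarrow{D}\cdots\xrightarrow{D}E_{-d}|_z,
$$
with homology $H(z)=\oplus_jH_j(z)$. A \emph{homotopy} is a $Q$-morphism from the shifted tangent bundle of $[0,1]$ to $\cG$. Explicitly, it is a smooth path $\varepsilon(t)$ in $E_1$, over a path of zeros $z(t)$, such that $\dot z=D\varepsilon$. The classes of the equivalence relation generated by homotopies are the \emph{leaves}, and $|\cG|$ denotes the resulting quotient space of $Z$.

\begin{definition}
A $Q$-manifold is \emph{Fredholm} if $\dim H(z)<\infty$ for every zero $z$.
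\end{definition}

In this case the image of $D$ is closed, since it has finite codimension in the kernel.

\begin{example}[Lie algebroids]\label{ex:alg}
For $d=0$ and $n=1$, a $Q$-manifold is a Hilbert Lie algebroid. All points are zeros and $D$ is the anchor, so the Fredholm condition says that the anchor is a Fredholm operator at each point. \hfill $\diamond$
\end{example}

\begin{example}[Maurer--Cartan equations]
Let $\mathfrak{g}=\oplus_{i=0}^{d+1}\mathfrak{g}^i$ be a dg Lie algebra of Hilbert spaces with bounded operations. It defines a $Q$-manifold with $V_j=\mathfrak{g}^{1-j}$, whose zeros are the Maurer--Cartan elements and whose leaves are their gauge classes. Sobolev completions of elliptic complexes, such as the one for anti-self-dual connections on a closed $4$-manifold, give Fredholm examples. \hfill $\diamond$
\end{example}

\begin{example}[Contractible factors]
For $\mathbf{W}=\oplus_{j=-d}^{n-1}W_j$, the $Q$-manifold $T[1]\mathbf{W}$ has $W_j$-valued coordinates $u_j$ of degree $j$ and $v_j=Qu_j$ of degree $j+1$. Its tangent complexes are acyclic, and its zeros form the single leaf $W_0$. A collection $\chi$ of $W_j$-valued functions $\chi_j$ of degree $j$ on a $Q$-manifold $\cG$ defines a $Q$-morphism $(\chi,Q\chi):\cG\to T[1]\mathbf{W}$. \hfill $\diamond$
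\end{example}

\subsection{The local normal form}

Splitting theorems of the following kind are well known in finite dimensions, see \cite{vai,kls}. We use the method of Euler-like vector fields from \cite{blm}.

\begin{proposition}\label{prop:local}
Any zero $z$ of a Fredholm $Q$-manifold has a neighborhood isomorphic to a neighborhood of $(z_0,0)$ in $\cS\times T[1]\mathbf{W}$, where $\cS$ is finite dimensional and $D=0$ on $T_{z_0}\cS$.
\end{proposition}

\begin{proof}
In a chart centered at $z$, let $u$ and $a$ be the orthogonal projections of the coordinates to $\mathbf{W}=\im D$ and to $\ker D\ominus\im D$, and let $v=Qu$. The linear part of $(a,u,v)$ at $z$ is invertible, so these are coordinates.

Let $J$ be the degree $-1$ vector field with $Jv=u$ and $Ju=Ja=0$. Then $\cE=[Q,J]$ commutes with $Q$. It has the form $\cE_0+Y$, where $\cE_0$ generates the scaling of $(u,v)$, and $Y$ has only $a$-components and vanishes for $u=v=0$. The vector field $Y_t=t^{-1}Y(a,tu,tv)$ is smooth for $t\in[0,1]$ and also vanishes for $u=v=0$. So its flow $\psi_t$ exists up to time $1$ near $z$, and it preserves $u$ and $v$. The family $\cE_t=\cE_0+tY_t$ satisfies
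$$
\tfrac{\dd}{\dd t}\cE_t=[\cE_0,Y_t]=-[Y_t,\cE_t],
$$
hence $\psi_1^*\cE=\cE_0$. After this change of coordinates, $Q$ commutes with the scaling of $(u,v)$. Thus $Qa$ depends only on $a$, which is the desired splitting.
\end{proof}

We call $\cS$ a \emph{slice} at $z$, and $\{z_0\}\times(\text{a ball in }W_0)$ a \emph{plaque}. Along a homotopy in such a chart, the $\cS$-component solves an ordinary differential equation whose right-hand side vanishes at $z_0$. So a homotopy that meets the plaque stays in it for as long as it stays in the chart. On the other hand, all smooth paths in the plaque underlie homotopies.

It follows that two plaques agree near any common point. They make each leaf $L$ into a connected Hilbert manifold, immersed in $G$, with
$$
T_zL=D(E_1|_z).
$$
Leaves will always carry this manifold topology. It also follows that $Q$-morphisms map leaves smoothly to leaves, and that $\dim H(z)$ is constant on each leaf. Finally, translations in $W_0$ preserve leaves, so the interior of a saturated subset of $Z$ is saturated. Hence the projection $Z\to|\cG|$ is open.

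\subsection{Equivalences}

A continuous map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and onto on $\pi_k$, for all base points.

\begin{definition}
A morphism of Fredholm $Q$-manifolds is \emph{\'etale} if it induces an isomorphism on $H(z)$ at every zero. For $1\leq k\leq\infty$, it is a \emph{$k$-equivalence} if, in addition, it induces a bijection between the sets of leaves and a $k$-connected map between corresponding leaves.
\end{definition}

Compositions of $k$-equivalences are $k$-equivalences, and the projection $\cG\times T[1]\mathbf{W}\to\cG$ is an $\infty$-equivalence.

\begin{lemma}\label{lem:homeo}
A $k$-equivalence $F:\cG'\to\cG$ induces isomorphisms of germs of slices and a homeomorphism $|\cG'|\to|\cG|$.
\end{lemma}

\begin{proof}
For slices at $z$ and $F(z)$, the composition $\cS'\to\cG'\to\cG\to\cS$, defined near $z$, has invertible linear part. So it is a local isomorphism of $Q$-manifolds. In particular, every zero near $F(z)$ is homotopic to the image of a zero near $z$. The continuous bijection $|\cG'|\to|\cG|$ is therefore open.
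\end{proof}

Gauge fixing takes the following form.

\begin{lemma}\label{lem:fibre}
Let $\cG$ be Fredholm, and suppose that $(\chi,Q\chi):\cG\to T[1]\mathbf{W}$ is a submersion. Then its fibre $\cG'$ over the origin is a Fredholm $Q$-manifold, and the inclusion $\cG'\to\cG$ is \'etale. The leaves of $\cG'$ are the components of the submanifolds $L\cap\chi_0^{-1}(0)$, for $L$ a leaf of $\cG$.
\end{lemma}

\begin{proof}
The zeros of $\cG'$ are the points of $Z\cap\chi_0^{-1}(0)$. At such a point $T_z\cG/T_z\cG'$ is acyclic, so the inclusion is \'etale. As $\dd\chi_0\circ D:E_1\to W_0$ is onto, $\chi_0|_L$ is a submersion. Its fibre has tangent space $D(E_1)\cap E'_0$, which equals $D(E'_1)$ by injectivity on $H_0$. Hence the plaques of $\cG'$ are open in $L\cap\chi_0^{-1}(0)$, and the last claim follows.
\end{proof}

\section{Families of gauge conditions}\label{sec:top}

This section contains the topological input for the main theorem. We start with a form of McCord's criterion \cite{mcc}.

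\begin{lemma}\label{lem:basis}
Let $g:X\to Y$ be continuous and $k\leq\infty$. If $g^{-1}(O)\to O$ is $k$-connected for all $O$ in a basis of the topology of $Y$, then $g$ is $k$-connected.
\end{lemma}

\begin{proof}
By \cite[Thm.~A.3.1]{lur}, a space is weakly equivalent to the homotopy colimit of a diagram of open subsets, provided that for each point the indices of the subsets containing it span a weakly contractible category. The members of a basis that contain a given point form a cofiltered poset. So the theorem applies to the diagrams $O\mapsto O$ in $Y$ and $O\mapsto g^{-1}(O)$ in $X$. Homotopy colimits preserve $k$-connected maps.
\end{proof}

The next result produces a smooth, non-proper relative of the dimension-raising maps of geometric topology, cf.\ \cite{dra}.

\begin{proposition}\label{prop:dense}
Let $B$ be an infinite-dimensional Hilbert space and $1\leq k<\infty$. There are an open set $P\subseteq\bR^{2k+4}$ and a smooth map $f:P\to B$ such that, for every submersion $\Gamma\to B$ from a Hilbert manifold, the projection
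$$
P\times_B\Gamma\to\Gamma
$$
is $k$-connected.
\end{proposition}

\begin{proof}
It suffices to arrange that $f^{-1}(O)$ is non-empty and $(k-1)$-connected for every non-empty convex open $O\subseteq B$. Indeed, $\Gamma$ has a basis of submersion charts $O\times O'$ with both factors convex. Their preimages are the sets $f^{-1}(O)\times O'$, so Lemma~\ref{lem:basis} applies. We first find a polyhedron with this property, and then replace it by a manifold.

Use an orthonormal basis to embed $\bR^1\subset\bR^2\subset\cdots\subset B$. Let $X_l$ be the $k$-skeleton of the subdivision of $[-l,l]^l$ into cubes of side $2^{-l}$. Then $X_l\subseteq X_{l+1}$, and the union of these sets is dense. The telescope
$$
X=\bigcup_{l\geq1}X_l\times[l,l+1]\subseteq B\times\bR
$$
is a locally finite polyhedron of dimension $k+1$. Let $q:X\to B$ be the projection.

For $O$ as above, $q^{-1}(O)$ is non-empty by density. A sphere of dimension less than $k$ in $q^{-1}(O)$ can be pushed along $\bR$ into $(X_l\cap O)\times\{l\}$, for some $l$. It bounds a disk in the convex set $O\cap[-l,l]^l$. For $l'\geq l$, cellular approximation pushes this disk into $X_{l'}$, fixing its boundary and moving each point within a cube of side $2^{-l'}$ in $\bR^l$. For $l'$ large the new disk still lies in $O$, so the sphere contracts at height $l'$. Thus $q^{-1}(O)$ is $(k-1)$-connected.

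Triangulate $X$ so that $q$ is affine on simplices. After a barycentric subdivision, the vertices have colours $0,\ldots,k+1$, and the vertices of any simplex have distinct colours. Label the vertices by distinct integers. Let $P$ be the set of $(u,s)\in\bR^{k+2}\times\bR^{k+2}$ such that
\begin{itemize}
\item[(a)] $u_i>0$ for some $i$;
\item[(b)] whenever $u_i\geq0$, the number $s_i$ is at distance less than $1/2$ from the label of a vertex $w_i$ of colour $i$;
\item[(c)] these vertices $w_i$ span a simplex.
\end{itemize}
This set is open. Choose a smooth function $\lambda$ on $\bR$ that vanishes on $(-\infty,0]$ and maps $[0,\infty)$ homeomorphically to itself, and define
$$
r:P\to X,\qquad r(u,s)=\frac{\sum_{u_i\geq0}\lambda(u_i)\,w_i}{\sum_i\lambda(u_i)}.
$$
The map $f=q\circ r$ is smooth. It remains to see that $r$ is a weak equivalence over each open subset of $X$.

Let $x=\sum_{i\in I}x_iw_i\in X$, with all $x_i>0$, and set $x_i=0$ for $i\notin I$. For $0<\epsilon<1$, let $U\subseteq X$ be the set where the barycentric coordinate of $w_i$ exceeds $(1-\epsilon)x_i$ for all $i\in I$. These sets are star-shaped about $x$ and form a basis of $X$. We contract $r^{-1}(U)$ in three steps. First, for the indices with $u_i\geq0$, move $\lambda(u_i)$ linearly to $x_i$, keeping $s$ and the negative $u_i$ fixed. This moves $r(u,s)$ along the segment to $x$. Next, move $u_i$ linearly to $-1$ for $i\notin I$. Finally, move $s_i$ linearly to the label of $w_i$ for $i\in I$, and to $0$ for $i\notin I$. So $r^{-1}(U)$ is contractible, and Lemma~\ref{lem:basis} concludes the proof.
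\end{proof}

We also need a standard general position statement.

\begin{lemma}\label{lem:sard}
Let $\bH$ be a Hilbert space, and let $F_t\subseteq\bH$ be a smooth family of closed subspaces, parametrized by a compact disk of dimension at most $k$. Let $A_t:F_t\to\ell^2$ be a smooth family of Fredholm operators of index $i\geq k$. Then there are arbitrarily small operators $A:\bH\to\ell^2$ of finite rank such that $A_t+A|_{F_t}$ is onto for all $t$.
\end{lemma}

\begin{proof}
The operators of index $i$ and corank $r\geq1$ form a submanifold of codimension $r(r+i)>k$, with normal spaces $\Hom(\ker,\coker)$. By compactness, some finite-dimensional space $C$ of finite-rank operators maps onto $\Hom(\ker A_t,\coker A_t)$ for all $t$. Then $(t,A)\mapsto A_t+A|_{F_t}$ is transverse to all these submanifolds, for $A$ near $0$ in $C$. Their preimages have dimension less than $\dim C$, so they project to a set of measure zero in $C$.
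\end{proof}

\section{The finiteness theorem}\label{sec:main}

We now construct finite-dimensional models, first making the leaves finite dimensional and then treating the remaining coordinates. Until Theorem~\ref{thm:main}, we fix $1\leq k<\infty$ and a $Q$-manifold $\cG$ such that
\begin{equation}\label{eq:bound}
\dim H(z)\leq c\qquad\text{for all zeros }z.
\end{equation}

The first lemma gives an infinitesimal gauge condition that works up to a bounded, finite-dimensional error. It is an abstract form of the Coulomb gauge.

\begin{lemma}\label{lem:ref}
After replacing $\cG$ by $\cG\times T[1]\ell^2$, with $\ell^2$ in degree $0$, we may assume the following. The body $G$ is open in a Hilbert space $\bH$. There are a smooth map $\Phi:G\to\Hom(\bH,\ell^2)$ and a continuous function $\delta:G\to(0,1]$ such that
\begin{itemize}
\item[(a)] the open ball of radius $\delta(y)$ about $y\in G$ lies in $G$;
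\item[(b)] if $z$ lies on a leaf $L$ and $\|x-z\|<\delta(z)$, then $\Phi_x|_{T_zL}$ is Fredholm, with index between $k$ and $k+2c$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose metrics on the bundles $E_j$. Using charts and a partition of unity, extend $D$ from $Z$ to smooth bundle maps over $G$. Put $E_{ev}=E_2\oplus E_4\oplus\cdots$ and $E_{odd}=E_1\oplus E_3\oplus\cdots$, and consider
$$
R:TG\oplus E_{ev}\to E_{odd},\qquad R(\xi,e)=D^*\xi+De+D^*e.
$$
At a zero $z$, apply the Hodge decomposition to the complex $E_n\to\cdots\to E_1\to T_zL$. It shows that the restriction of $R$ to $T_zL\oplus E_{ev}$ has kernel $H_2(z)\oplus H_4(z)\oplus\cdots$ and cokernel $H_1(z)\oplus H_3(z)\oplus\cdots$. So its index lies in $[-c,c]$.

By Kuiper's theorem, $E_{ev}\oplus\ell^2$ and $E_{odd}\oplus\ell^2$ are smoothly trivial. Thus $R\oplus\id$ becomes a bundle map $TG\oplus\ell^2\to\ell^2$, which we regard as defined on $T(G\times\ell^2)$. Compose it with a shift operator of index $k+c$, and call the result $\Phi$. Its restriction to the tangent spaces of the leaves $L\times\ell^2$ of $\cG\times T[1]\ell^2$ has index in $[k,k+2c]$. We rename this product $\cG$, and identify its body with an open subset of $\bH$ by \cite{ee}. Now (b) holds for $x=z$.

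In a chart as in Prop.~\ref{prop:local}, the $W_0$-directions form a smooth subbundle $F\subseteq TG$. At each zero it is a subspace of finite codimension in the tangent space to the leaf. Being Fredholm is an open condition, so each zero has a convex neighborhood $U$ such that $\Phi_x|_{F_y}$ is Fredholm for all $x,y\in U$. Then $\Phi_x|_{T_zL}$ is Fredholm for $x\in U$ and $z\in U\cap Z$, and its index does not depend on $x$. Let $\delta(y)$ be the supremum of the radii $r\leq1$ of the balls about $y$ that lie in one of the sets $U$ or in $G\setminus Z$. This function is positive and Lipschitz, and it satisfies (a) and (b).
\end{proof}

\begin{proposition}\label{prop:leaves}
There is a $k$-equivalence $\cG'\to\cG$ such that all leaves of $\cG'$ have dimension at most $3k+2c+4$.
\end{proposition}

\begin{proof}
Take $\Phi$ and $\delta$ as in Lemma~\ref{lem:ref}. Let $\mathrm{HS}$ be the space of Hilbert--Schmidt operators $\bH\to\ell^2$, and let
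$$
B=\bH\times\mathrm{HS}\times\ell^2.
$$
A point $(x,A,b)\in B$ with $x\in G$ stands for the gauge condition $(\Phi_x+A)y=b$. For a leaf $L$, consider
\begin{align*}
N_L&=\{(x,A,z)\in\bH\times\mathrm{HS}\times L\ |\ \|x-z\|<\delta(z)\},\\
\Gamma_L&=\{(x,A,z)\in N_L\ |\ (\Phi_x+A)|_{T_zL}\text{ is onto}\}.
\end{align*}
The projection $N_L\to L$ is a homotopy equivalence, as one sees by moving $(x,A)$ linearly to $(z,0)$.

The open inclusion $\Gamma_L\subseteq N_L$ is $k$-connected. Indeed, take a disk of dimension at most $k$ in $N_L$, with boundary in $\Gamma_L$; we may assume that it is smooth. By Lemma~\ref{lem:sard}, an arbitrarily small translation in $A$ moves the disk into $\Gamma_L$. Its boundary stays in $\Gamma_L$ during the translation. We conclude that $\Gamma_L\to L$ is $k$-connected.

By the definition of $\Gamma_L$, the map
$$
\Gamma_L\to B,\qquad (x,A,z)\mapsto\big(x,A,(\Phi_x+A)z\big),
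$$
is a submersion. Take $f:P\to B$ from Prop.~\ref{prop:dense}, and note that it does not depend on $L$. Then
\begin{equation}\label{eq:leaf}
P\times_B\Gamma_L\to\Gamma_L\to L
\end{equation}
is $k$-connected for every leaf $L$. In particular $P\times_B\Gamma_L$ is non-empty and connected. Its dimension is $\dim P$ plus the index in Lemma~\ref{lem:ref}, so it is at most $3k+2c+4$.

It remains to realize these manifolds as the leaves of a $Q$-manifold. Write $f(p)=(x(p),A(p),b(p))$. Extend the inclusion $G\subseteq\bH$ to an $\bH$-valued function $\hat y$ of degree $0$ on $\cG$, and extend $D$ smoothly over $G$ as before. Over the open set where $\|x(p)-y\|<\delta(y)$, define a degree $0$ function on $T[1]P\times\cG$ by
$$
\chi=\big(\Phi_{x(p)}+A(p)\big)\hat y-b(p).
$$
Restrict further to the open set where
\begin{itemize}
\item[(i)] $(\Phi_{x(p)}+A(p))\circ D:E_1|_y\to\ell^2$ is onto, and
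\item[(ii)] $(\chi,Q\chi)$ is a submersion to $T[1]\ell^2$.
\end{itemize}
At a zero, the linear part of $(\chi,Q\chi)$ is $\dd\chi$ in degree $0$ and $\dd\chi\circ D$ in degree $1$. So (ii) follows from (i) there, and it excludes no zeros.

Let $\cG'$ be the fibre of $(\chi,Q\chi)$ over the origin. Its zeros that lie over a leaf $L$ of $\cG$ form exactly the manifold $P\times_B\Gamma_L$. By Lemma~\ref{lem:fibre}, these connected manifolds are the leaves of $\cG'$, and $\cG'\to T[1]P\times\cG\to\cG$ is \'etale. On leaves this map is \eqref{eq:leaf}.
\end{proof}

\begin{proposition}\label{prop:rest}
If all leaves of $\cG$ have dimension at most $l$, then there is an $\infty$-equivalence $\cK\to\cG$, where the dimension of $\cK$ is bounded in terms of $c$, $l$, $d$ and $n$.
\end{proposition}

\begin{proof}
Let $\mathbf{W}$ have $W_j=\ell^2$ for $-d\leq j\leq n-1$, $j\neq0$, and $W_j=0$ otherwise. Replace $\cG$ by $\cG\times T[1]\mathbf{W}$. This changes neither the zeros nor the leaves, and now $D(E_{j+1})$ contains a trivial subbundle with fibre $W_j$.

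By Prop.~\ref{prop:local}, $Z$ embeds locally in $\bR^{c+l}$, so its covering dimension is at most $c+l$. Hence each open cover of $Z$ has a locally finite refinement made of $c+l+1$ families of pairwise disjoint open sets \cite{ost}.

Working over $Z$, and starting from $F_{-d-1}=0$, we construct subbundles $F_j\subseteq E_j$ of bounded rank by increasing induction. We require that $Y_j=D^{-1}(F_{j-1})$ is a subbundle of $E_j$, and that
\begin{equation}\label{eq:F}
F_j+D(E_{j+1})=Y_j.
\end{equation}
Suppose that $Y_j$ is a subbundle, as is the case for $Y_{-d}=E_{-d}$. The codimension of $D(E_{j+1})$ in $Y_j$ is at most $c_j=c+\sup\rk F_{j-1}$. For $j=0$ and $j=n$ the rank of $Y_j$ is thus at most $c_j+l$, and we take $F_j=Y_j$.

For the other $j$, there are $c_j$ local sections of $Y_j$ that span it modulo $D(E_{j+1})$, near any given point. Refine the resulting cover as above, multiply by a partition of unity, and add the sections within each family. This gives $c_j(c+l+1)$ global sections with the same property. Replace their components along the trivial subbundle $W_j\subseteq D(E_{j+1})$ by distinct vectors of an orthonormal basis. The sections become linearly independent, and their span $F_j$ satisfies \eqref{eq:F}.

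In both cases $Y_j\ominus F_j$ is a trivial bundle with fibre $W_j$, by Kuiper's theorem. Let $\pi_j:E_j\to W_j$ be the orthogonal projection onto it. By \eqref{eq:F}, $\pi_jD$ is onto, so its kernel $Y_{j+1}$ is a subbundle and the induction continues. By construction,
\begin{equation}\label{eq:onto}
(\pi_j,\pi_{j-1}D):E_j\to W_j\oplus W_{j-1}
\end{equation}
is onto with kernel $F_j$.

There is a positive continuous function $\epsilon$ on $Z$ such that \eqref{eq:onto} remains onto, with a kernel of the same dimension, when the $\pi_j$ are changed by less than $\epsilon$. Near each zero, some linear function in a chart has linear part $\epsilon$-close to $\pi_j$ along $Z$. With a partition of unity we get global $W_j$-valued functions $\chi_j$ of degree $j$ with the same property. Then $(\chi,Q\chi)$ is a submersion on a neighborhood of $Z$, with fibres of dimension at most $\sum_j\sup\rk F_j$. Let $\cK$ be the fibre over the origin. As $W_0=0$, Lemma~\ref{lem:fibre} shows that $\cK\to\cG$ is \'etale, and that $\cK$ has the same leaves as $\cG$.
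\end{proof}

We can now prove the main result.

\begin{theorem}[Finiteness theorem for $Q$-manifolds]\label{thm:main}
Let $\cG$ be a Fredholm $Q$-manifold with coordinates in degrees $-d,\ldots,n$, and let $1\leq k<\infty$. There is a $k$-equivalence $\cK\to\cG$ from a finite-dimensional $Q$-manifold if and only if
$$
c=\sup_{z\in Z}\dim H(z)<\infty.
$$
In this case $\cK$ can be chosen with coordinates in the same degrees, and with dimension bounded in terms of $k$, $c$, $d$ and $n$. If the Euler characteristic of $H(z)$ does not depend on $z$, then $\cK$ can also be chosen of constant dimension.
\end{theorem}

\begin{proof}
The function $\dim H(z)$ is constant on leaves, so it is bounded by the dimension of any model $\cK$. Conversely, if $c<\infty$, apply Prop.~\ref{prop:leaves}. The result $\cG'$ still satisfies \eqref{eq:bound}, and we apply Prop.~\ref{prop:rest} to it.

For the last claim, discard the components of $\cK$ without zeros. The graded dimensions $(m_j)$ of the others all have the same alternating sum. So each of them differs from a fixed one by $(a_j+a_{j-1})$, for bounded integers $a_j$ with $-d\leq j\leq n-1$. We make them equal by multiplying each component by a suitable $T[1]\mathbf{W}$ of bounded dimension.
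\end{proof}

For $d=0$ the model is an $\bN Q$-manifold. The simplest case is that of Example~\ref{ex:alg}.

\begin{corollary}
A Hilbert Lie algebroid whose anchor has kernel and cokernel of bounded dimension receives a $k$-equivalence from a finite-dimensional Lie algebroid, for each finite $k$.
\end{corollary}

\begin{remark}[Unbounded homology]
By Prop.~\ref{prop:local}, the zeros with $\dim H(z)>c$ form a closed union of leaves, which can be removed from $\cG$. So the moduli space of any Fredholm $Q$-manifold is an increasing union of open sets that have finite-dimensional models. \hfill $\diamond$
\end{remark}

\section{Symplectic forms}\label{sec:symp}

Let $\Omega$ be a closed $2$-form of degree $n-d$ on a Fredholm $Q$-manifold, with $L_Q\Omega=0$. At a zero it pairs $E_j$ with $E_{n-d-j}$, compatibly with $D$. Following \cite{ptvv}, we call $\Omega$ \emph{shifted symplectic} if the induced pairing on each $H(z)$ is nondegenerate. Such forms pull back along \'etale morphisms, so they pass to the models of Theorem~\ref{thm:main}.

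In even degree one can achieve nondegeneracy in the usual sense. The linear algebra involved is algebraic surgery below the middle dimension \cite{ran}; see \cite{ps} for a related result in degree $2$.

\begin{proposition}\label{prop:strict}
Let $\Omega$ be a shifted symplectic form of even degree $n-d=2m$ on a finite-dimensional $Q$-manifold $\cK$. There are an $\infty$-equivalence $F:\cK'\to\cK$, with $\cK'$ finite dimensional, and a $1$-form $\beta$ such that $F^*\Omega+L_Q\dd\beta$ is symplectic.
\end{proposition}

\begin{proof}
Let $T$ be the complex of vector bundles over $Z$ formed by the tangent complexes. Duals are graded so that $(T^*)_j=(T_{2m-j})^*$. The differential $D$ acts on graded $2$-forms on $T$, and $\Omega$ is closed for this action.

\smallskip
\noindent{\bf Claim.} \emph{There is an acyclic complex of vector bundles $C$ over $Z$ such that $\Omega\oplus0$ becomes nondegenerate on $T\oplus C$ after adding the $D$-boundary of a $2$-form $\eta$ of degree $2m-1$.}
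\smallskip

The subcomplex $N=\oplus_{j<m}T_j$ is isotropic. For each $j<m$, add two copies of $T_j^*$ in degrees $2m-j$ and $2m-j-1$, joined by the identity. Add to $\Omega$ the boundary of the canonical pairing of the second copy with $T_j$. This leaves $N$ unchanged, and now $T_j$ pairs perfectly with the first copy. So we may assume that $T\to N^*$ is onto.

Its kernel $N^\perp$ is a subcomplex of subbundles containing $N$. By the five lemma, the maps $N^\perp\to(T/N)^*$ and then $N^\perp/N\to(N^\perp/N)^*$ are quasi-isomorphisms. The complex $N^\perp/N$ lives in degrees $\geq m$ and its dual in degrees $\leq m$, so its homology is concentrated in degree $m$. Hence
$$
R=D(N^\perp_{m+1})\oplus\bigoplus_{j>m}N^\perp_j
$$
is an acyclic subcomplex of subbundles, contained in the kernel of $\Omega$. The quotient $T/R$ equals $N$, $H_m(N^\perp/N)$ and $N^*$ in degrees below, equal to and above $m$, respectively. So $\Omega$ is nondegenerate on $T/R$.

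If $h$ is a contraction of $R$ and $p:T\to R$ is any projection, then $Dhp+hpD$ is a chain retraction $T\to R$. Add $R^*$ to $T$, and use this retraction to add to $\Omega$ the canonical form of $R\oplus R^*$. That form is a boundary because $R\oplus R^*$ is contractible, and the sum is nondegenerate. This proves the claim.

\smallskip
Write $C$ as a sum of complexes $B_j\xrightarrow{\id}B_j$ in degrees $j+1$ and $j$. Extend the $B_j$ to smooth bundles on a neighborhood of $Z$, and restrict $\cK$ to it. Choose a retraction of $\cK$ onto its body: embed the body in a Euclidean space, extend the embedding to $\cK$, and compose with a tubular projection. This turns the transition matrices $g$ of $\oplus_jB_j$ into a cocycle of functions on $\cK$. Glue the local products $\cK\times T[1]\mathbf{W}$, where $W_j$ is the fibre of $B_j$, by
$$
u'=gu,\qquad v'=gv+Q(g)u.
$$
We obtain a $Q$-manifold $\cK'$ with an \'etale projection $F$ to $\cK$. Its zeros form the total space of $B_0|_Z$, and its leaves are the bundles $B_0|_L$. Along the zero section its tangent complex is $T\oplus C$.

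Approximate $\eta$ along the zero section by a smooth $2$-form on $\cK'$, again called $\eta$, so closely that the claim still holds. Let $\cE$ be the Euler vector field of the grading, and set $\beta=\iota_\cE\eta/(2m-1)$. Since $\cE$ vanishes on the body, $\dd\beta$ and $\eta$ agree at its points. At a zero, $L_Q$ acts on the values of forms by the $D$-boundary. Thus $F^*\Omega+L_Q\dd\beta$ is nondegenerate on a neighborhood of the zero section over $Z$. Restrict $\cK'$ to a smaller neighborhood that meets $B_0|_Z$ in an open disk bundle. Its leaves are disk bundles over those of $\cK$, so $F$ is an $\infty$-equivalence.
\end{proof}

The ranks of the added bundles depend only on the graded dimension of $\cK$. In particular, constant dimension is preserved.

\section{The AKSZ construction}\label{sec:aksz}

In this section we apply the finiteness theorem to mapping spaces. Let $\cM$ be an $\bN Q$-manifold of dimension $m_0|\cdots|m_n$, with body $M$ and algebra of functions $C(\cM)$. Let $\Sigma$ be a compact manifold of dimension $d$, possibly with boundary.

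\subsection{The mapping space}

Fix an integer $s>d/2+1$, and let $\cA^p$ be the space of $p$-forms $\alpha$ on $\Sigma$ such that $\alpha$ and $\dd\alpha$ are of Sobolev class $H^s$. Then $\cA=\oplus_p\cA^p$ is a dg algebra of Hilbert spaces with bounded operations, and smooth functions act smoothly on $\cA^0=H^{s+1}$ by composition.

If $\cM$ is a domain, then $\Map(T[1]\Sigma,\cM)$ is the domain with
$$
V_j=\bigoplus_{i-p=j}\cA^p\otimes\bR^{m_i},
$$
whose body consists of the fields with $0$-form component mapping $\Sigma$ into $M$. By Taylor expansion, this is functorial in $\cM$.

A general $\cM$ is split, see \cite[\S3.2]{bcm}. Embedding $M$ in a Euclidean space, and the vector bundles of the splitting in trivial ones, we exhibit $\cM$ as a retract of a domain. We define $\Map(T[1]\Sigma,\cM)$ as the image of the induced idempotent $R$. This is a submanifold. Indeed, if $e$ is the linear part of $R$ in a chart centered at a fixed point, then $eR+(\id-e)(\id-R)$ is a change of coordinates that conjugates $R$ to $e$. By functoriality, the result does not depend on the choices.

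As usual \cite{aksz,roy:aksz}, $\dd$ and $Q$ induce a homological vector field on the mapping space. Its zeros are the morphisms of dg algebras $\varphi:C(\cM)\to\cA$, i.e., the solutions $T[1]\Sigma\to\cM$. Its homotopies are the solutions on $\Sigma\times[0,1]$ that depend smoothly on the last variable. The tangent complex at $\varphi$ consists of the derivations $X:C(\cM)\to\cA$ along $\varphi$, with
$$
DX=\dd\circ X-(-1)^{|X|}X\circ Q.
$$
If $\omega$ is a $Q$-invariant symplectic form of degree $n$ on $\cM$, and $\Sigma$ is closed and oriented, then $\Omega=\int_\Sigma\mathrm{ev}^*\omega$ is a closed, $Q$-invariant $2$-form of degree $n-d$.

\begin{lemma}\label{lem:bound}
If $\Sigma$ has a cell decomposition with $N$ cells, then for every solution $\varphi$,
$$
\dim H(\varphi)\leq N\sum_im_i,\qquad \sum_j(-1)^j\dim H_j(\varphi)=\chi(\Sigma)\sum_i(-1)^im_i.
$$
In the symplectic case, $\Omega$ is shifted symplectic.
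\end{lemma}

\begin{proof}
Let $x:\Sigma\to M$ be the map underlying $\varphi$, and let $\mathbf{T}\to M$ be the graded bundle of tangent spaces of $\cM$. A splitting of $\cM$ and a choice of connections identify the tangent complex with the $\cA$-module of forms with values in $x^*\mathbf{T}$. Decompose
$$
D=\partial+\nabla+D_2+\cdots
$$
according to the increase in form degree. Then $\nabla$ is a connection and the other terms are $\cA$-linear. The equation $D^2=0$ gives
$$
\partial^2=0,\qquad[\nabla,\partial]=0,\qquad\nabla^2=-[\partial,D_2].
$$
So $\partial$ is parallel and has locally constant rank. Its homology is a graded vector bundle $\cH\to\Sigma$, on which $\nabla$ induces a flat connection.

The connection forms $a$ are of class $H^s\subset C^1$, so local parallel frames exist. They are of class $H^{s+1}$, by the equation $\dd g=-ag$. The first page of the spectral sequence for the filtration by form degree is therefore the Sobolev de Rham complex of the local system $\cH$. The second page is its cohomology $H^\bullet(\Sigma;\cH)$. Computing this with cellular cochains gives the two formulas.

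In the symplectic case, $\omega$ identifies $\cH$ with its dual. The map from the tangent complex to its dual defined by $\Omega$ respects the filtrations. On the second page it is the Poincar\'e duality isomorphism, so it is a quasi-isomorphism.
\end{proof}

\subsection{Global models}

\begin{theorem}[Finiteness of AKSZ theories]\label{thm:aksz}
Let $\cM$ be an $\bN Q$-manifold of degree $n$, let $\Sigma$ be a compact $d$-manifold, and let $1\leq k<\infty$. There is a $k$-equivalence
$$
\cK\to\Map(T[1]\Sigma,\cM),
$$
where $\cK$ has constant finite dimension and coordinates in degrees $-d,\ldots,n$. Its dimension is bounded in terms of $k$, $\Sigma$ and the dimension of $\cM$. In particular, $|\cK|$ is homeomorphic to the space of all solutions $T[1]\Sigma\to\cM$ modulo homotopy.

If $\cM$ is symplectic and $\Sigma$ is closed and oriented, then $\Omega$ pulls back to a shifted symplectic form on $\cK$. If moreover $n-d$ is even, $\cK$ can be chosen so that this pullback is symplectic after adding a term $L_Q\dd\beta$.
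\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:bound}, Theorem~\ref{thm:main}, Lemma~\ref{lem:homeo} and Prop.~\ref{prop:strict}.
\end{proof}

For $d=n$ the moduli space is the reduced phase space of the sigma model, and the theorem has a classical reading.

\begin{corollary}\label{cor:bfv}
Let $\cM$ be a symplectic $\bN Q$-manifold of degree $n$, and let $\Sigma$ be a closed oriented $n$-manifold. There are a finite-dimensional symplectic manifold $K$ and a section $\kappa$ of a vector bundle of finite rank over $K$ with the following properties. Along $Z=\kappa^{-1}(0)$, the Hamiltonian vector fields of the components of $\kappa$ span the tangent spaces of a partition of $Z$ into leaves. The space of these leaves is homeomorphic to the space of solutions $T[1]\Sigma\to\cM$ modulo homotopy.
\end{corollary}

\begin{proof}
Take a symplectic model $\cK$, whose form $\Omega$ has degree $0$. It restricts to a symplectic form on the body $K$, and it identifies $E_1$ with $E_{-1}^*$. Let $\kappa$ be the constant term of $Q$. For a section $\varepsilon$ of $E_1$ and a vector $\xi$ tangent to $K$ at a zero, $Q$-invariance gives
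$$
\Omega(D\varepsilon,\xi)=\pm\,\Omega(\varepsilon,D\xi)=\pm\,\dd\langle\varepsilon,\kappa\rangle(\xi).
$$
So the Hamiltonian vector fields in question span $D(E_1)$, and the leaves are those of $\cK$.
\end{proof}

\begin{example}[Courant algebroids]
Symplectic $\bN Q$-manifolds of degree $2$ correspond to Courant algebroids \cite{roy:on}, so the corollary applies to any Courant algebroid and any closed oriented surface. For a quadratic Lie algebra, the solutions are the flat connections on the trivial bundle. Finite-dimensional constructions of moduli spaces of flat connections by reduction go back to \cite{jef,hue,amm}, and rely on holonomy with values in a Lie group. The corollary needs no integration of the target and no regularity of its anchor. In exchange, the constraints $\kappa$ are not in general the components of a moment map. \hfill $\diamond$
\end{example}

\begin{example}[The case $k=\infty$]
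For $\cM=T[1]S^2$ and $\Sigma=S^1$, the solutions are the loops in $S^2$, and they form a single leaf. The free loop space of $S^2$ has homology in arbitrarily high degrees, so it is not weakly equivalent to a finite-dimensional manifold. Hence Theorems~\ref{thm:main} and \ref{thm:aksz} fail for $k=\infty$, and the dimension of the model must be allowed to grow with $k$. \hfill $\diamond$
\end{example}

\begin{remark}[Odd degrees]
When $n-d$ is odd, we do not claim that a global model with a nondegenerate form exists. The form is always nondegenerate on a small slice $\cS$ at a solution $\varphi$, because $T_\varphi\cS=H(\varphi)$. For $d=n+1$, the closed $1$-form $\iota_Q\Omega$ has degree $0$, and its restriction to the body of $\cS$ vanishes exactly at the zeros. So near any solution of an AKSZ sigma model, the zeros in a slice are the critical points of a smooth function on a ball in $H_0(\varphi)$. \hfill $\diamond$
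\end{remark}

\end{document}
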